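\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ex}[1]{\mathbf{E}\left\{#1\right\}}
\newcommand{\exq}[1]{\mathbf{E}_{\Q}\left\{#1\right\}}
\newcommand{\pr}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\var}[1]{\mathbf{Var}\left\{#1\right\}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Vb}{\overline{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[The height of scaled attachment random recursive trees]{A limit law
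for the height of Scaled Attachment Random Recursive Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a scaled attachment random recursive tree, the parent of node $i$ is
$\floor{iX_i}$, where the $X_i$ are independent copies of a random variable
$X\in[0,1)$. Devroye, Fawzi and Fraiman proved that the height satisfies
$H_n\sim\alpha\log n$ when $X$ has a density, and asked about other
distributions. We prove this for every distribution. For an explicit class
containing all distributions without atoms, we show that
$H_n-\alpha\log n+\frac{3}{2\gamma}\log\log n$ has uniform exponential tails,
where $\gamma$ is an explicit constant. If in addition $\log X$ is
non-lattice, as it is when there are no atoms, the fluctuations follow a
discretized, randomly shifted Gumbel law. Outside this class and two boundary
cases, $H_n-\alpha\log n$ is tight.
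\end{abstract}

\maketitle

\section{Introduction}

A \emph{recursive tree} of order $n$ is a tree on $\{0,\dots,n\}$, rooted at
$0$, in which labels increase away from the root. Independent uniform choices
of the parents give the \emph{uniform random recursive tree} (\textsc{urrt}).
Its height $H_n$ is asymptotic to $e\log n$, by work of Devroye \cite{Dev87}
and Pittel \cite{Pit94}. Drmota \cite{Drm09} showed that the variance is
bounded and approximated the distribution by a travelling wave with an implicit
centering. Addario-Berry and Ford \cite{AF13} proved that
$\ex{H_n}=e\log n-\frac32\log\log n+O(1)$, and Chen and Ma \cite{CM26} recently
studied the large deviations.

The factor $3/2$ is familiar from the minimum of a branching random walk, where
it was established by Addario-Berry and Reed \cite{AR09} and by Hu and Shi
\cite{HS09}. A\"id\'ekon \cite{Aid13} proved that the centered minimum
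converges in law. Pain and S\'enizergues \cite{PS22} obtained the corresponding
correction and tightness for weighted recursive trees, in which a parent is
chosen with probability proportional to a fixed weight.

Devroye, Fawzi and Fraiman \cite{DFF12} introduced the \emph{scaled attachment
random recursive tree} (\textsc{sarrt}). Here $X_1,X_2,\dots$ are independent
copies of a random variable $X\in[0,1)$, and the parent of $i$ is
$\floor{iX_i}$. The model includes greedy paths in random recursive dags
\cite{DJ11} and some recursive trees with limited memory \cite{ABD25}. The main
theorem of \cite{DFF12} states that $H_n/\log n$ converges to a constant, almost
surely and in mean, provided $X$ has a density. Their concluding section asks
whether the same constant is correct more generally, in particular in the
presence of atoms. If $X=U^{1/r}$ with $U$ uniform, the \textsc{sarrt} is a
weighted recursive tree with weights $(j+1)^r-j^r$, so \cite{PS22} applies. We
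know of no second-order result for a general density, and of no general
first-order result without a density.

We answer the question of \cite{DFF12}, and we replace their first-order
asymptotics by a limit law under a hypothesis weaker than theirs. Results on
branching random walks cannot be applied directly. Different nodes compete for
the same children, and the law of the offspring of a node depends on its label.
If $X$ has atoms, this dependence is arithmetic and persists for large labels.

\medskip
\noindent\textbf{Outline of the results.}
We assume that $q=\pr{X>0}$ is positive, since otherwise $H_n=1$. Put
\[
\Lambda(\lambda)=\log\ex{X^\lambda}\quad(\lambda>0),
\qquad
\alpha=\inf_{\lambda>0}\frac{1+\lambda}{-\Lambda(\lambda)} .
\]
This is the constant $\alpha_{\max}$ of \cite{DFF12} (see Appendix
\ref{app:lambda}). In Section \ref{sec:first} we prove that
$H_n/\log n\to\alpha$ almost surely and in every $L^p$, with no assumption on
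$X$ (Theorem \ref{thm:first}).

Let $x_*$ be the essential supremum of $X$, let $p_*=\pr{X=x_*}$, and let
$\mu_+=\ex{-\log X\mid X>0}\in(0,\infty]$. We call $X$ \emph{regular} if
\begin{equation}\label{eq:regular}
p_*<x_*\qquad\text{and}\qquad \mu_+>\log(1/q).
\end{equation}
The second condition is automatic when $q=1$, and every $X$ without atoms is
regular. For regular $X$, the infimum defining $\alpha$ is attained at a unique
$\theta>0$, and we set
\[
s=1+\theta,\qquad \gamma=-\Lambda(\theta)=\frac{s}{\alpha},\qquad
m_n=\alpha\log n-\frac{3}{2\gamma}\log\log n .
\]
In Section \ref{sec:second} we show that $H_n-m_n$ has exponential tails,
uniformly in $n$ (Theorem \ref{thm:second}). If either inequality in
\eqref{eq:regular} is strictly reversed, the same is true of $H_n-\alpha\log n$
(Proposition \ref{prop:other}). Section \ref{sec:limit} contains the main
result, Theorem \ref{thm:limit}: if $X$ is regular and $\log X$ is non-lattice,
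there is a positive finite random variable $Z$ such that
\[
\pr{H_n\le k}=\ex{\exp\big(-Ze^{-\gamma(k-m_n)}\big)}+o(1)
\]
uniformly in the integer $k$. In particular, this holds whenever $X$ has a
density. Section \ref{sec:applications} gives examples, and two appendices
collect facts about $\Lambda$ and about random walks.

The exponential tilting, the two-level barrier and the decomposition of a path
at its minimum are taken from the theory of branching random walks, especially
from \cite{Aid13,AS10}. Three things make them usable here. We count descendants
exactly, by inverting the rounding. We prove a law of large numbers for the
youngest part of the tree by equidistribution on a torus. Finally, a conditional
Poisson approximation takes the place of the branching property.

\medskip
\noindent\textbf{Notation.}
We write $\nu$ for the law of $X$, $D_y$ for the depth of node $y$, and
$H_n=\max_{y\le n}D_y$. A \emph{branch} of length $k$ from $u\ge1$ is a sequence
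$u=v_0,v_1,\dots,v_k$ in which $v_{i-1}$ is the parent of $v_i$. Its
\emph{marks} are $x_i=X_{v_i}\in(0,1)$, $1\le i\le k$. For any
$\bx\in(0,1)^k$ we put
\[
S_i=-\log(x_1\cdots x_i),\qquad R_k=\sum_{i=1}^k e^{-S_i}\le k .
\]
The letters $c$ and $C$ denote positive constants that may change from line to
line. They depend only on $\nu$ and on parameters that have been declared fixed.

\section{The height of the tree: first order}\label{sec:first}

\begin{theorem}\label{thm:first}
For every attachment distribution with $q>0$, we have $H_n/\log n\to\alpha$
almost surely and in $L^p$ for all $p<\infty$.
\end{theorem}

\subsection{First order: upper bound}
This half is the Chernoff bound of \cite{DFF12}. If $D_y>k$, then $y$ times the
product of the first $k$ marks on the way from $y$ to the root is at least $1$.
Hence, for $\lambda>0$,
\begin{equation}\label{eq:chernoff}
\pr{D_y>k}\le y^\lambda e^{k\Lambda(\lambda)},\qquad
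\pr{H_n>k}\le n^{1+\lambda}e^{k\Lambda(\lambda)} .
\end{equation}
The Borel--Cantelli lemma along $n=2^j$ and the monotonicity of $H_n$ give
$\limsup H_n/\log n\le\alpha$ almost surely. The bound also shows that
$H_n/\log n$ is bounded in every $L^p$. So only the almost sure lower bound
remains.

\subsection{First order: lower bound}\ \\

\noindent\textbf{Preliminary lemmas.}
A density is used in \cite{DFF12} to show that two given paths are unlikely to
collide. We count all the descendants of a node at once instead. For
$\bx\in(0,1)^k$ define
\[
g_0(u)=u,\qquad g_i(u)=\ceil{g_{i-1}(u)/x_i}.
\]
This is the dual, in the sense of Siegmund \cite{Sie76}, of the chain
$v\mapsto\floor{vX}$. Each rounding adds less than $1$, so
\begin{equation}\label{eq:g}
0\le g_i(u)e^{-S_i}-g_{i-1}(u)e^{-S_{i-1}}\le e^{-S_i},
\qquad
ue^{S_k}\le g_k(u)\le(u+R_k)e^{S_k}.
\end{equation}

\begin{lemma}\label{lem:dual}
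A branch from $u$ with marks $\bx$ ends in $[g_k(u),g_k(u+1))$. For measurable
$f\ge0$, summing over the branches of length $k$ from $u$,
\[
\ex{\sum f(\bx,v_k)}
=\int_{(0,1)^k}\ \sum_{g_k(u)\le y<g_k(u+1)}f(\bx,y)\;\nu^k(d\bx).
\]
In particular, the expected number of branches with marks in
$\Gamma\subseteq(0,1)^k$ is
\begin{align*}
&\text{at most }\int_\Gamma(1+R_k)e^{S_k}\,d\nu^k
&&\text{for branches from a given node }u,\\
&\text{at least }\int_\Gamma(U'-U-R_k)e^{S_k}\,d\nu^k
&&\text{for branches from }\{U,\dots,U'-1\}.
\end{align*}
\end{lemma}

\begin{proof}
The marks at prescribed labels $v_1<\dots<v_k$ have law $\nu^k$. The expectation
is therefore the integral of the sum of $f(\bx,v_k)$ over the sequences with
$v_0=u$ and $v_{i-1}=\floor{v_ix_i}$ for all $i$. Given $\bx$, such a sequence
is determined by $v_k$. For integers $y$ and $v$, we have $\floor{yx}\ge v$ if
and only if $y\ge\ceil{v/x}$. So $v_0=u$ if and only if
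$g_k(u)\le v_k<g_k(u+1)$. The two bounds follow from \eqref{eq:g}.
\end{proof}

We often count configurations made of several branches whose marks sit at
different nodes, such as a branch and two disjoint continuations of it. For
prescribed labels, the marks of the pieces are independent. We may thus sum over
the labels, factorize, and then drop the requirement that the pieces be
disjoint. This gives an upper bound in which each continuation is replaced by
the expected number of possible continuations. We call this the \emph{product
rule}.

\begin{lemma}\label{lem:second}
Let $\kappa>1$, let $U\ge1$ be an integer, and let $\Gamma\subseteq(0,1)^k$ be
such that $x_1\le1/\kappa$ on $\Gamma$. Let $Y_u$ count the branches from $u$
with marks in $\Gamma$, and let $Y=\sum_{U\le u<\kappa U}Y_u$. If
$n\ge(\kappa U+1+R_k)e^{S_k}$ on $\Gamma$, then
\[
\pr{H_n\le k}\le\frac{\sum_{U\le u<\kappa U}\ex{Y_u^2}}{\ex{Y}^2}.
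\]
\end{lemma}

\begin{proof}
A counted branch ends at a node of depth greater than $k$, whose label is at
most $n$ by \eqref{eq:g}. It has $v_1\ge\kappa U$, so $v_0$ is the nearest
ancestor below $\kappa U$ of each of $v_1,\dots,v_k$. Counted branches from
different nodes $u,u'$ are therefore disjoint, and the product rule gives
$\ex{Y_uY_{u'}}\le\ex{Y_u}\ex{Y_{u'}}$. Thus $\var{Y}\le\sum_u\ex{Y_u^2}$, and
Chebyshev's inequality bounds $\pr{Y=0}$.
\end{proof}

\noindent\textbf{Proof of the lower bound.}
Fix $\lambda>0$ and $\eps>0$. Let
$\nu_\lambda(dx)=x^\lambda e^{-\Lambda(\lambda)}\nu(dx)$, and put
$a=-\Lambda'(\lambda)$ and $h=\lambda\Lambda'(\lambda)-\Lambda(\lambda)$. Then
$-\log x$ has mean $a$ under $\nu_\lambda$, and on $(0,1)^k$,
\begin{equation}\label{eq:tilt}
e^{S_k}\,d\nu^k=e^{(1+\lambda)S_k+k\Lambda(\lambda)}\,d\nu_\lambda^k
=e^{k(a-h)+(1+\lambda)(S_k-ak)}\,d\nu_\lambda^k .
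\end{equation}
Fix $\kappa>1$ with $\nu((0,1/\kappa])>0$. Let $\Gamma$ consist of the $\bx$
with $x_1\le1/\kappa$ and $(1+\lambda)|S_i-ai|\le\eps k$ for all $i\le k$. By
the strong law of large numbers, $\nu_\lambda^k(\Gamma)\ge c$ for large $k$.
Take $U=\lceil\exp(k(h-a)^++4\eps k)\rceil$. Lemma \ref{lem:dual} and
\eqref{eq:tilt} give
\[
\ex{Y}\ge cU\exp\big(k(a-h)-\eps k\big).
\]
From any of its $k+1$ nodes, a counted branch has in expectation at most
$(k+1)\exp(k(a-h)^++2\eps k)$ continuations that keep the marks in $\Gamma$.
Classifying pairs of branches by their last common node, we get
\[
\ex{Y_u^2}\le\ex{Y_u}(k+1)^2\exp\big(k(a-h)^++2\eps k\big).
\]
For large $k$, Lemma \ref{lem:second} applies with
$n_k=\lceil\exp(k\max(a,h)+6\eps k)\rceil$ and yields
$\pr{H_{n_k}\le k}\le Ck^2e^{-\eps k}$. This is summable, so almost surely
\[
\liminf_{n\to\infty}\frac{H_n}{\log n}\ge\frac1{\max(a,h)+6\eps}.
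\]
By Proposition \ref{prop:lambda}(i), the infimum of $\max(a,h)$ over $\lambda$
is at most $1/\alpha$. Theorem \ref{thm:first} follows. \qed

\section{The height of the tree: second order}\label{sec:second}

\begin{theorem}\label{thm:second}
If $X$ is regular, then for all $n\ge3$ and $z\ge0$,
\[
\pr{H_n\ge m_n+z}\le C(1+z)e^{-\gamma z},\qquad
\pr{H_n\le m_n-z}\le Ce^{-z/\alpha}.
\]
In particular, $\ex{H_n}=m_n+O(1)$ and $\var{H_n}=O(1)$.
\end{theorem}

We assume that $X$ is regular until Section \ref{sec:other}. Let $\Q$ be the law
of independent marks with distribution $\nu_\theta$, and put
\[
W_i=sS_i-\gamma i .
\]
Under $\Q$, this is a centered random walk with finite positive variance
(Proposition \ref{prop:lambda}(ii)), and \eqref{eq:tilt} reads
\begin{equation}\label{eq:Q}
e^{S_k}\,d\nu^k=e^{W_k}\,d\Q .
\end{equation}
For integers $n,k\ge1$ we write
\begin{equation}\label{eq:t}
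b=s\log n-\gamma k,\qquad t=e^bk^{-3/2}.
\end{equation}
Note that $t=e^{-\gamma(k-m_n)}(\log n/k)^{3/2}$ for $n\ge3$. We shall prove
that
\begin{equation}\label{eq:tails}
\pr{H_n>k}\le Ct\big(1+\log^+(1/t)\big),\qquad
\pr{H_n\le k}\le Ct^{-1/s}.
\end{equation}
For large $n$, the ratio $\log n/k$ is bounded above when $k\ge m_n-1$ and
bounded away from $0$ when $k\le m_n$. Since $\gamma/s=1/\alpha$, Theorem
\ref{thm:second} follows from \eqref{eq:tails}.

\subsection{Counting branches above a barrier}
If a branch is started at \emph{position} $a$, the position of its node $v_i$ is
$a+W_i$. The first lemma says that rounding does not spoil the usual first
moment bound for branching random walks.

\begin{lemma}\label{lem:count}
Let $u\ge1$, $j\ge0$ and $a,\beta,z\ge0$. The expected number of branches of
length $j$ from $u$ such that $a+W_i\ge0$ for all $i$, $a+W_i\ge\beta$ for
$i>2j/3$, and $a+W_j\le\beta+z$, is at most
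\[
C(1+a)(1+z)\,e^{\beta+z-a}\,(j+1)^{-3/2}.
\]
\end{lemma}

\begin{proof}
The case $j=0$ is clear. For $j\ge1$ and an integer $y\in[0,z]$, let $E$ be the
event that the two barrier conditions hold and $a+W_j-\beta\in[y,y+1]$. By Lemma
\ref{lem:dual} and \eqref{eq:Q}, followed by a sum over $y$, it suffices to show
that
\[
\exq{(1+R_j)\ind{E}}=\sum_{i=0}^j\exq{e^{-S_i}\ind{E}}
\le C(1+a)(1+y)j^{-3/2}.
\]
Let $\rho=\E_\Q\{x_1^{1/2}\}<1$. The terms with $i>j/4$ are at most $\rho^i$,
so their sum is $O(j^{-3/2})$. For $i\le j/4$, apply the Markov property at time
$i$ and the ballot bound \eqref{eq:ballot}. As $W_i\le sS_i$, the term is at
most
\[
C(1+y)j^{-3/2}\,\exq{e^{-S_i}(1+a+sS_i)}\le C(1+a)(1+y)j^{-3/2}\rho^i. \qedhere
\]
\end{proof}

Given $k\ge1$ and a \emph{level} $\beta\in[0,2\log k]$, put
$\beta_i=\beta\ind{\{i>k/2\}}$. A branch of length at most $k$, started at
position $a\ge0$, is \emph{admissible} if $a+W_i\ge\beta_i$ at each of its
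nodes. We also put $\omega_i=1+2\log k\cdot\ind{\{k/2<i<3k/4\}}$, so that
\begin{equation}\label{eq:omega}
\sum_{i=0}^k\omega_i(k-i+1)^{-5/4}\le C .
\end{equation}

\begin{lemma}\label{lem:adm}
Consider branches from a node $u\ge1$, started at position $a\ge0$. Let
$z\ge0$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item The expected number of admissible branches of length $i$ with final
position at most $\beta_i+z$ is at most
$C(1+a)(1+z)\,\omega_i\,e^{\beta_i+z-a}(i+1)^{-3/2}$.
\item If an admissible branch of length $i$ has final position $\beta_i+h$, the
expected number of its admissible continuations to length $k$ with final
position at most $\beta+z$ is at most
$C(1+h)(1+z)e^{\beta-\beta_i+z-h}(k-i+1)^{-3/2}$.
\item Suppose that $e^\beta\le Tk^{3/2}$, and let $L\ge0$. Count the ordered
pairs of admissible branches of length $k$, both with final position at most
$\beta+z$, whose last common node $v_i$ has position at least $\beta_i+L$. The
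expected count is at most $C_{T,z}(1+a)e^{-a}e^{-L/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lem:count} with level $0$ if $i\le k/2$, and with
level $\beta$ if $i\ge3k/4$. In between, use level $0$ and $\beta+z$ in place of
$z$, which costs the factor $\omega_i$. For (ii), use level $\beta$ if
$i\le k/2$, and otherwise subtract $\beta$ from all positions and use level $0$.

For (iii), let the position of the last common node be in
$\beta_i+[h,h+1]$, where $h\ge\floor{L}$ is an integer. By (i), (ii) and the
product rule, the expected count is at most
\[
C_z(1+a)e^{-a}\sum_{h\ge\floor{L}}(1+h)^3e^{-h}
\sum_{i=0}^k\frac{\omega_i\,e^{2\beta-\beta_i}}{(i+1)^{3/2}(k-i+1)^3}.
\]
The last summand is at most $CT^2(i+1)^{-3/2}$ for $i\le k/2$, and at most
$CT\omega_i(k-i+1)^{-3}$ for $i>k/2$. Now use \eqref{eq:omega}.
\end{proof}

\subsection{Second order: upper bound}
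For a node $y\ge1$, write $|y|=D_y-1$, and let $y_0,y_1,\dots,y_{|y|}=y$ be the
branch leading to $y$ from a child $y_0$ of the root. Using the marks of this
branch, define
\[
V(y)=s\log y_0+W_{|y|},\qquad \Vb(y)=s\log y-\gamma|y| .
\]
By Lemma \ref{lem:dual} and \eqref{eq:g}, $V(y)\le\Vb(y)$. In the other
direction, there is a constant $C_0$ such that for $A\ge0$,
\begin{equation}\label{eq:VV}
\Vb(y)\le V(y)+A+C_0\qquad\text{if }V(y_i)\ge-A\text{ for all }i<|y|.
\end{equation}
Indeed, the hypothesis gives $e^{-S_i}\le y_0e^{(A-\gamma i)/s}$ for $i<|y|$.
Since $S_i$ increases, $R_{|y|}\le Cy_0e^{A/s}$, and we conclude from
$y\le(y_0+1+R_{|y|})e^{S_{|y|}}$.

We apply Lemmas \ref{lem:count} and \ref{lem:adm} with the positions $V+A$. A
branch from $y_0=u$ then starts at $a=A+s\log u$. We bound expectations by
summing over all $u\ge1$, whether or not $u$ is a child of the root. Since
$s>1$,
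\begin{equation}\label{eq:sumu}
\sum_{u\ge1}(1+A+s\log u)e^{-A-s\log u}\le C(1+A)e^{-A}.
\end{equation}
Let $\Omega_A$ be the event that $V(y)\ge-A$ for all $y\ge1$.

\begin{lemma}\label{lem:min}
Let $A,B\ge0$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\pr{\Omega_A^c}\le Ce^{-A}$.
\item Suppose that $0\le b+A\le2\log k$. The probability that $\Omega_A$ holds
and some $y$ with $|y|=k$ and $V(y)\le b$ has
$\min_{k/2<i\le k}V(y_i)\le b-B$ is at most $C(1+A)\,t\,e^{-B/7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a=A+s\log u$, and let $\sigma$ be the first time at which $W_j<-a$. The
expected number of branches from $u$ that first go below $-a$ at their last node
is at most
\[
\sum_{j\ge1}\exq{(1+R_j)e^{W_j}\ind{\{\sigma=j\}}}
\le e^{-a}\sum_{i\ge0}\exq{x_1}^i=Ce^{-A}u^{-s}.
\]
Sum over $u$.

(ii) We follow the decomposition in \cite[Section 3.1]{Aid13}. Let the minimum
be attained at $i$ and lie in $(b-h-1,b-h]$, where $h$ is an integer with
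$\floor{B}\le h\le b+A$. With the positions $V+A$, the branch to $y$ is
admissible for the level $\beta=(b+A-h-1)^+$. The position of $y_i$ is at most
$\beta+1$, and that of $y$ is at most $\beta+h+1$. By Lemma \ref{lem:adm}(i) and
\eqref{eq:sumu}, the expected number of possible $y_i$ is at most
$C(1+A)t\omega_ie^{-h}$. By Lemma \ref{lem:adm}(ii), each has in expectation at
most $C(1+h)e^h(k-i+1)^{-3/2}$ suitable continuations. The probability of the
case $(i,h)$ is thus at most
\[
C(1+A)t\,\omega_i\min\Big(e^{-h},\frac{1+h}{(k-i+1)^{3/2}}\Big)
\le C(1+A)t\,\omega_i\frac{(1+h)e^{-h/6}}{(k-i+1)^{5/4}} .
\]
Sum over $i$ and $h$, using \eqref{eq:omega}.
\end{proof}

If $H_n>k$, some $y\le n$ has $|y|=k$, and then $V(y)\le\Vb(y)\le b$. For
$t\le1$, take $A=\log(1/t)$, so that $b+A=\frac32\log k$, and take $B=0$. Lemma
\ref{lem:min} gives the first inequality in \eqref{eq:tails}. For $t>1$ it is
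trivial.

\subsection{Second order: lower bound}
Let $\Gamma$ be the set of marks of length $k$ that are admissible for $a=0$ and
$\beta=\frac32\log k$ and satisfy $W_k\le\beta+z_0$, with $z_0$ as in
\eqref{eq:ballotlow}. On $\Gamma$ we have $S_i\ge\gamma i/s$. Hence $R_k\le C$
and $x_1\le1/\kappa$ with $\kappa=e^{\gamma/s}$. If $k$ and $U$ exceed suitable
constants, Lemma \ref{lem:dual}, \eqref{eq:Q} and \eqref{eq:ballotlow} give
\[
\ex{Y}\ge cUe^\beta\,\Q\{\Gamma\}\ge cU .
\]
Lemma \ref{lem:adm}(iii) with $L=0$ gives $\ex{Y_u^2}\le C$. On $\Gamma$ we also
have $e^{S_k}\le Ce^{(\gamma k+\beta)/s}=Cnt^{-1/s}$. So Lemma \ref{lem:second}
applies with $U=\lfloor ct^{1/s}\rfloor$ and yields
$\pr{H_n\le k}\le Ct^{-1/s}$ for large $k$ and $t$. Bounded $t$ is covered by
increasing $C$, and bounded $k$ by the monotonicity of $\pr{H_n\le k}$ in $k$.
This proves \eqref{eq:tails} and Theorem \ref{thm:second}. \qed

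\subsection{Attachment distributions that are not regular}\label{sec:other}
A heavy atom at either end of the support removes the correction term.

\begin{proposition}\label{prop:other}
If $p_*>x_*$, then $\alpha=1/\log(1/x_*)$. If $\mu_+<\log(1/q)$, then
$\alpha=1/\log(1/q)$. In both cases,
$\pr{|H_n-\alpha\log n|\ge z}\le Ce^{-cz}$ for all $n\ge1$ and $z\ge0$.
\end{proposition}

\begin{proof}
We prove the tail bounds with the stated constants. These constants then equal
$\alpha$ by Theorem \ref{thm:first}.

Let $\rho=p_*/x_*>1$. We always have $H_n\le1+\log n/\log(1/x_*)$. Apply Lemma
\ref{lem:second} with $\kappa=1/x_*$ and $\Gamma=\{(x_*,\dots,x_*)\}$, on which
$R_k\le C$. For large $U$ we have $\ex{Y}\ge cU\rho^k$, while
$\ex{Y_u^2}\le C\sum_{i\le k}\rho^i\rho^{2(k-i)}\le C\rho^{2k}$. Taking $U$ of
order $nx_*^k$ gives $\pr{H_n\le k}\le C/(nx_*^k)$.

Now let $\mu_+<\log(1/q)$. Clearly $\pr{H_n>k}\le nq^k$. For the lower tail we
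may assume that $nq^k\ge1$ and that $n$ is large. Fix
$0<\eps<\min(\mu_+,\log(1/q)-\mu_+)$, and let $\Gamma$ be defined by
\[
|S_k-S_{k-j}-\mu_+j|\le\eps j+C_1\qquad(0\le j\le k).
\]
By the strong law, we can fix $C_1$ so that $\nu^k(\Gamma)\ge q^k/2$ for all
$k$. Start at $y\in(n/2,n]$ and follow marks in $\Gamma$ toward the root. Since
$ne^{-(\mu_++\eps)k}\ge n^c$ and $j$ roundings lose at most $j$, the label
reached after $j\le k$ steps lies between $cne^{-(\mu_++\eps)j}\ge1$ and
$Cne^{-(\mu_+-\eps)j}$. So the number $Y$ of branches that end in $(n/2,n]$ and
have marks in $\Gamma$ satisfies $\ex{Y}\ge nq^k/4$.

Suppose that two such branches meet, and that their last common node is $j$
steps from the end of the first and $j'$ steps from the end of the second. The
bounds on its label force $j\le C(1+j')$. By Lemma \ref{lem:dual} and the
product rule, the expected number of pairs that meet is at most
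\[
C\ex{Y}\sum_{j'\ge0}(1+j')^2q^{j'}e^{(\mu_++\eps)j'}\le C\ex{Y}.
\]
Disjoint pairs contribute at most $\ex{Y}^2$. Hence $\var{Y}\le C\ex{Y}$ and
$\pr{H_n\le k}\le C/(nq^k)$.
\end{proof}

\section{The limit law}\label{sec:limit}

We say that $\log X$ is \emph{non-lattice} if its law given $X>0$ is not
concentrated on an arithmetic progression.

\begin{theorem}\label{thm:limit}
Let $X$ be regular and $\log X$ non-lattice; for example, let $X$ have no atoms.
There is a random variable $Z$, with $0<Z<\infty$ almost surely, such that
\[
\lim_{n\to\infty}\ \sup_{k\in\mathbb Z}
\Big|\pr{H_n\le k}-\ex{\exp\big(-Ze^{-\gamma(k-m_n)}\big)}\Big|=0 .
\]
\end{theorem}

\begin{remark}
Let $\Xi=(G+\log Z)/\gamma$, where $G$ is a standard Gumbel variable independent
of $Z$. The expectation in the theorem is $\pr{\ceil{m_n+\Xi}\le k}$. By Theorem
\ref{thm:second}, the total variation distance between $H_n$ and
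$\ceil{m_n+\Xi}$ tends to $0$, and $\Xi$ has exponential tails. It follows that
$\ex{H_n}-m_n$ and $\var{H_n}$ are, up to $o(1)$, continuous functions of $m_n$
with period $1$.
\end{remark}

\noindent\textbf{Overview of the proof.}
We split the labels into three blocks, $[1,N]$, $(N,\eta n]$ and $(\eta n,n]$,
where $N$ is large and $\eta$ is small, and we condition on the first and last
blocks. The first block produces $Z$. The last block singles out the nodes that
have long branches below them, and these obey a law of large numbers (Section
\ref{sec:last}). The event $H_n>k$ then requires a branch of suitable length
across the middle block. We restrict these branches by a barrier (Section
\ref{sec:trunks}), show that their number is nearly Poisson (Section
\ref{sec:poisson}), and prove that its mean converges (Section \ref{sec:mean}).

\subsection{The youngest nodes}\label{sec:last}
The next lemma holds for every attachment distribution.

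\begin{lemma}\label{lem:last}
Fix $d\ge1$, $\delta>0$ and intervals $J_0,\dots,J_d\subseteq[\delta,1]$. Let
$K_n$ be the number of nodes $w$ from which there is a branch $w_0,\dots,w_d$
with $w_i/n\in J_i$ for all $i$. Then $K_n/n$ converges in probability to a
constant.
\end{lemma}

\begin{proof}
Changing one mark $X_v$ can only affect the status of the $d$ nearest ancestors
of $v$ before the change and the $d$ nearest ancestors after it. The
Efron--Stein inequality gives $\var{K_n}=O(n)$. It remains to show that
$\ex{K_n}/n$ converges.

Let $\tau$ range over the isomorphism classes of finite rooted trees with all
leaves at depth $d$. Write $r(\tau)$ for the number of leaves and $e(\tau)$ for
the number of edges. Given $w$ and numbers $\bx=(x_p)$ indexed by the non-root
vertices of $\tau$, let $M_\tau(w,\bx)$ count the injections
$\phi:\tau\to\mathbb N$ such that the root goes to $w$, each vertex $p$ of depth
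$i$ has $\phi(p)/n\in J_i$, and
\begin{equation}\label{eq:embed}
\phi(p')\le\phi(p)x_p<\phi(p')+1\qquad\text{whenever $p'$ is the parent of $p$}.
\end{equation}
A nonempty set of suitable branches from $w$ is the same as an embedded copy of
some $\tau$. Inclusion--exclusion and the independence of the marks at distinct
labels give
\[
\frac{\ex{K_n}}{n}=\sum_\tau\frac{(-1)^{r(\tau)-1}}{|\mathrm{Aut}\,\tau|}
\int\frac1n\sum_{w\le n}M_\tau(w,\bx)\;\nu^{e(\tau)}(d\bx).
\]
Only $x_p\ge\delta$ can contribute, so $M_\tau\le(1+1/\delta)^{e(\tau)}$. The
sum of $z^{e(\tau)}/|\mathrm{Aut}\,\tau|$ over all rooted trees of height at
most $d$ is finite for every $z>0$: it equals $f_d$, where $f_0=1$ and
$f_{i+1}=\exp(zf_i)$. This justifies the expansion. By dominated convergence, it
also reduces the problem to the convergence of $n^{-1}\sum_wM_\tau(w,\bx)$ for
fixed $\tau$ and $\bx$.

Let $\rho_p$ be the product of the numbers $1/x$ along the path from the root to
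$p$. By \eqref{eq:g}, $\phi(p)=\floor{w\rho_p}+j_p$, where the integers $j_p$
are bounded independently of $w$ and $n$. Fix these integers, and let $\psi_p$
be the fractional part of $w\rho_p$. Since $\rho_px_p=\rho_{p'}$, condition
\eqref{eq:embed} becomes
\[
j_{p'}-\psi_{p'}\le(j_p-\psi_p)x_p<j_{p'}-\psi_{p'}+1 .
\]
For large $w$, injectivity means that $j_p\ne j_{p''}$ whenever $p\neq p''$ and
$\rho_p=\rho_{p''}$, and this does not involve $w$. Apart from $O(1)$ values of
$w$, the conditions $\phi(p)/n\in J_i$ say that $w/n$ lies in a fixed interval.

We must therefore show that the set of $w$ for which $(\psi_p)$ satisfies a
fixed finite system of affine inequalities has a natural density. By the
Kronecker--Weyl theorem, the sequence $(w\rho_p)_p$ modulo $1$ is
equidistributed in the closed subgroup of the torus that it generates. This
subgroup is a finite union of cosets of a subtorus. On a coset, each coordinate
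is either constant or almost everywhere nonzero, so the fractional parts are
locally affine off a closed null set. On an affine piece, an affine inequality
either has constant truth value or has a null boundary. The indicator of the
system is thus continuous almost everywhere for the Haar measure of the
subgroup, and the density exists.
\end{proof}

\subsection{Reduction to the middle block}\label{sec:trunks}
Fix $\eps\in(0,1)$. Until Section \ref{sec:end}, the pair $(n,k)$ runs through a
sequence with $n,k\to\infty$ and $\eps\le t\le1/\eps$. Thus
$b=\frac32\log k+O(1)$, and all statements are for $k$ large. We choose
parameters $A,B,L,\ell,\eta,d_0,N$, in this order, depending only on $\eps$ and
$\nu$. A constant $C'$ may depend on $\eps$ and on the parameters already
chosen, but never on $N$.

\smallskip
\noindent\emph{Choice of $A$ and $B$.} By Lemma \ref{lem:min}, we can choose $A$
and then $B$ so that, outside an event of probability $2\eps$, the event
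$\Omega_A$ holds and
\begin{equation}\label{eq:B}
V(y_i)\ge b-B\qquad\text{for all $y\le n$ with $|y|=k$ and all }k/2<i\le k .
\end{equation}
Put $B'=B+A+C_0$. Call a node $y$ \emph{tame} if $|y|=k$, $V(y)\le b$,
$V(y_i)\ge-A$ for all $i$, and $V(y_i)\ge b-B'$ for $i>k/2$. With the positions
$V+A$, the branch to a tame node is admissible for the level $\beta=b+A-B'$ and
ends at position at most $\beta+B'$.

\smallskip
\noindent\emph{Choice of $L$.} Call a node $v\ge1$ \emph{high} if
$V(v)\ge L+b\ind{\{|v|>k/2\}}$. By Lemma \ref{lem:adm}(iii) and \eqref{eq:sumu},
we can choose $L\ge0$ so that
\begin{equation}\label{eq:pairs}
\ex{\text{number of ordered pairs of tame nodes with a high last common
ancestor}}\le\eps .
\end{equation}

\smallskip
\noindent\emph{Choice of $\ell$.} By Lemma \ref{lem:adm}(i) and (ii), the
expected number of tame $y$ such that $y_i$ is not high for some
$k/2<i\le k-\ell$ is at most
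\[
C'\sum_{i\le k-\ell}\omega_i(k-i+1)^{-3/2}\le C'\ell^{-1/4},
\]
where we used \eqref{eq:omega}. Choose an integer $\ell\ge1$ that makes this at
most $\eps$.

\smallskip
\noindent\emph{Choice of $\eta$.} Take $\eta\in(0,1)$ with
$s\log\eta<-B-\gamma\ell$. Since $\Vb\ge V$, \eqref{eq:B} implies
$y_{k-\ell}>\eta n$.

\smallskip
\noindent\emph{Choice of $d_0$.} Suppose that $y\le n$ is tame and
$y_{k-d}>\eta n$. Then the last $d$ marks have product at least $\eta$, and
$V(y_{k-d})\le b+\gamma d$. By Lemma \ref{lem:adm}(i), the expected number of
possible $y_{k-d}$ is at most $C'(1+d)e^{\gamma d}$ for $d\le k/4$. By Lemma
\ref{lem:dual}, each has in expectation at most
\[
(1+d)\int e^{S_d}\ind{\{e^{S_d}\le1/\eta\}}\,d\nu^d
\le(1+d)\eta^{-1-s}e^{d\Lambda(s)}
\]
such continuations. As $\Lambda(s)<\Lambda(\theta)=-\gamma$, we can choose
$d=d_0$ so that the product of the two bounds is at most $\eps$.

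\smallskip
\noindent\emph{Choice of $N$.} Let $E_v$ be the event that $V\ge-A$ at $v$ and
at all its ancestors other than the root. Apply Lemma \ref{lem:count} with level
$0$, and sum over the starting node, the length and the integer part of the
final position. This gives
\begin{equation}\label{eq:series}
\sum_{v\ge1}\ex{e^{-3V(v)/2}\ind{E_v}}<\infty .
\end{equation}
So for all large $N$, the probability that $\Omega_A$ holds and some $v>N$ has
$V(v)<L$ is at most $\eps$. By Lemma \ref{lem:adm}(i), the expected number of
tame $y$ with $y_0>N$ is at most $C'\sum_{u>N}(1+\log u)u^{-s}$, which is also
at most $\eps$ for all large $N$. A third lower bound on $N$ appears in Lemma
\ref{lem:poisson}.

\smallskip
For $1\le d\le d_0$, call $w\le\eta n$ a \emph{$d$-target} if there is a branch
$w=w_0,\dots,w_d\le n$ with $w_1>\eta n$ and
\begin{equation}\label{eq:target}
s\log(w_i/n)+\gamma(d-i)\ge-B\qquad(0\le i\le d).
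\end{equation}
This depends only on the marks of the nodes above $\eta n$. If $|w|=k-d$, then
\eqref{eq:target} says that $\Vb(w_i)\ge b-B$. A \emph{trunk} is an increasing
sequence $\pi=(v_0,\dots,v_j)$ such that $1\le v_0\le N<v_1$ and $v_j$ is a
$d$-target, where $d=k-|v_0|-j\in[1,d_0]$. Let $I_\pi$ be the indicator that
$\pi$ is a branch and that $v_1,\dots,v_j$ are high. From now on,
\[
Y=\sum_\pi I_\pi .
\]

\begin{lemma}\label{lem:reduce}
We have $0\le\pr{Y=0}-\pr{H_n\le k}\le6\eps$.
\end{lemma}

\begin{proof}
If $Y\ge1$, then $H_n>k$. Conversely, discard the exceptional events above,
whose total probability is at most $6\eps$, and let $y\le n$ have $|y|=k$. Then
$y$ is tame and $y_0\le N$. Its nearest ancestor in $[1,\eta n]$ is $y_{k-d}$
with $\ell<d\le d_0$, and this node is a $d$-target by \eqref{eq:B}. The
ancestors of $y$ in $(N,\eta n]$ are high: those with index at most $k/2$ by the
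choice of $N$, and the others by the choice of $\ell$. Together with the nearest
ancestor in $[1,N]$, they form a trunk with $I_\pi=1$.
\end{proof}

\subsection{Poisson approximation}\label{sec:poisson}
Let $\F$ be generated by $X_1,\dots,X_N$, and let $\G$ be generated by $\F$ and
the $X_v$ with $v>\eta n$. The set of trunks is $\G$-measurable. Put
$\xi=\ex{Y\mid\G}$. Let $\Omega'\in\F$ be the event that $V\ge-A$ on $[1,N]$, so
that $\pr{\Omega'}\ge1-\eps$.

\begin{lemma}\label{lem:poisson}
If $N$ is large enough, then
$\big|\pr{Y=0}-\ex{e^{-\xi}}\big|\le3\eps+o(1)$.
\end{lemma}

\begin{proof}
Write $\pi\sim\pi'$ if the two trunks share a node larger than $N$. Given $\G$,
the indicator $I_\pi$ is a function of $X_{v_1},\dots,X_{v_j}$, so it is
independent of the family $(I_{\pi'})_{\pi'\not\sim\pi}$. In this situation, the
Chen--Stein bound of Arratia, Goldstein and Gordon \cite[Theorem 1]{AGG89}
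states that $|\pr{Y=0\mid\G}-e^{-\xi}|\le\Sigma_1+\Sigma_2$, where
\[
\Sigma_1=\sum_{\pi\sim\pi'}\ex{I_\pi\mid\G}\ex{I_{\pi'}\mid\G},\qquad
\Sigma_2=\sum_{\pi\sim\pi',\ \pi\ne\pi'}\ex{I_\pi I_{\pi'}\mid\G}.
\]
We show that $\ex{\Sigma_2\ind{\Omega'}}\le\eps$ and
$\ex{\Sigma_1\ind{\Omega'}}\le\eps+o(1)$.

Work on $\Omega'$. Extend each trunk with $I_\pi=1$ by a branch satisfying the
definition of a target. Along the extension $\Vb\ge b-B$, so by \eqref{eq:VV}
and induction, $V\ge b-B'\ge-A$ there. The end $y$ of the extension is therefore
tame, and it determines $\pi$. If $\pi\sim\pi'$ are distinct, the last common
ancestor of the two ends lies in $(N,\eta n]$. It belongs to both trunks, so it
is high. Hence \eqref{eq:pairs} gives the bound for $\Sigma_2$.

Next, $\Sigma_1\le\sum_{N<v\le\eta n}p_v^2$, where
$p_v=\sum_{\pi\ni v}\ex{I_\pi\mid\G}$. Suppose that $v$ lies on a trunk with
$I_\pi=1$. Then $E_v$ holds, $|v|\le k$, and
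$h=V(v)-b\ind{\{|v|>k/2\}}\ge0$. The rest of the trunk is a branch of high nodes
from $v$. It has length $k-d-|v|$ for some $d\le d_0$, and it ends at a node
with $V\le\Vb\le b+\gamma d_0$. We now forget that this node must be a target.
Apply Lemma \ref{lem:count}, with positions $V$ and level $b$ if $|v|\le k/2$,
and with positions $V-b$ and level $0$ otherwise. Given $\G$ and
$X_1,\dots,X_v$, the expected number of such branches is at most
$C'(1+h)e^{-h}$. Using $h\le s\log n\le C'k$ and \eqref{eq:VV} in the second
case, we obtain $p_v\le C'(p_v'+p_v'')$, where
\[
p_v'=\ex{e^{-3V(v)/4}\ind{E_v}\,\middle|\,\F},\qquad
p_v''=k\,\ex{e^{b-\Vb(v)}\ind{\{k/2<|v|\le k,\ \Vb(v)\ge0\}}\,\middle|\,\F}.
\]
By Jensen's inequality, $\sum_{v>N}\ex{(p'_v)^2}$ is at most the tail of the
series \eqref{eq:series}. As $C'$ does not depend on $N$, we can choose $N$ so
that these terms contribute at most $\eps$.

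If $|v|=i>N$, the ancestor $i-N$ steps above $v$ has depth $N+1$, so its label
exceeds $N$. This last event is independent of $\F$, and \eqref{eq:chernoff}
gives
\[
\pr{|v|=i\mid\F}\le v^\theta e^{-\gamma(i-N)}.
\]
Since $e^{-\Vb(v)}=v^{-s}e^{\gamma|v|}$, we get
$p''_v\le k^2e^{b+\gamma N}/v$. Moreover $p''_v=0$ unless
$v\ge e^{\gamma k/(2s)}$. As $e^b=O(k^{3/2})$, it follows that
$\sum_v(p''_v)^2=o(1)$.
\end{proof}

\subsection{Convergence of the mean}\label{sec:mean}

\begin{lemma}\label{lem:mean}
There is a finite $\F$-measurable random variable $Z_\eps\ge0$, which does not
depend on the sequence $(n,k)$, such that $\xi\ind{\Omega'}/t\to Z_\eps$ in
probability.
\end{lemma}

\begin{proof}
Condition on $\F$ and assume that $\Omega'$ holds. In this proof, constants may
depend on all the parameters and on $X_1,\dots,X_N$. It suffices to treat the
contribution $\xi_{u,d}$ of the trunks with given $v_0=u\le N$ and given
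$d\le d_0$. Put $a=V(u)$ and $j=k-|u|-d$.

Let $F_n(x)$ be $1/n$ times the number of $d$-targets below $xn$. The conditions
defining a target confine each $w_i/n$ to a fixed interval bounded away from
$0$. By Lemma \ref{lem:last}, $F_n(x)$ converges in probability to a constant
$F(x)$. Since $|F_n(x)-F_n(x')|\le|x-x'|+1/n$, the limit is $1$-Lipschitz. Both
$F_n$ and $F$ are constant on $[1,\infty)$, so $\sup_x|F_n(x)-F(x)|\to0$ in
probability.

Define
\[
g_1^-=\max(g_1(u),N+1),\qquad g_1^+=\max(g_1(u+1),N+1),\qquad
g_i^\pm=\ceil{g_{i-1}^\pm/x_i}.
\]
As in Lemma \ref{lem:dual}, for given marks the possible ends of a branch from
$u$ with $v_1>N$ are the integers in $[g_j^-,g_j^+)$. Its nodes $v_1,\dots,v_j$
are high on the event
\[
\mathcal H=\big\{a+W_i\ge L+b\ind{\{|u|+i>k/2\}}\text{ for }1\le i\le j\big\}.
\]
Hence
\[
\xi_{u,d}=\int_{\mathcal H}n\big(F_n(g_j^+/n)-F_n(g_j^-/n)\big)\,d\nu^j .
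\]
Put $\rho_i^\pm=g_i^\pm e^{-S_i}\ge1$, $\zeta=a+W_j-b$ and
$\chi=e^{-(a+\gamma|u|+\gamma d)/s}$. By \eqref{eq:t},
$e^{S_j}=n\chi e^{\zeta/s}$. The change of measure \eqref{eq:Q} now gives
\begin{equation}\label{eq:mean}
\frac{\xi_{u,d}}{t}=\frac{k^{3/2}}{\chi e^{a}}\,
\exq{\ind{\mathcal H}\,e^{\theta\zeta/s}
\Big(F_n\big(\rho_j^+\chi e^{\zeta/s}\big)
-F_n\big(\rho_j^-\chi e^{\zeta/s}\big)\Big)},
\end{equation}
where $F_n$ is held fixed in the expectation. The integrand vanishes unless
$\mathcal H$ holds and $\zeta\le s\log(1/\chi)$. By \eqref{eq:ballot}, this
event has $\Q$-probability $O(k^{-3/2})$. Replacing $F_n$ by $F$ in
\eqref{eq:mean} therefore causes an error that tends to $0$ in probability. Call
the resulting quantity $c(n,k)$.

On $\mathcal H$ we have $e^{-S_i}\le e^{(a-\gamma i)/s}$. As in \eqref{eq:g}, it
follows that $0\le\rho_j^\pm-\rho_r^\pm\le Ce^{-\gamma r/s}$ for $1\le r\le j$.
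Since $F$ is Lipschitz, replacing $\rho_j^\pm$ by $\rho_r^\pm$ changes $c(n,k)$
by at most $Ce^{-\gamma r/s}$.

Fix $r$, make this replacement, and condition on $x_1,\dots,x_r$. What remains
is the expectation of a continuous, compactly supported function of
$\zeta-L\ge0$. It is taken for a walk that starts at $a+W_r-L\ge0$, stays above
$0$, and stays above $b$ in its second half. After multiplication by $k^{3/2}$,
it converges by Proposition \ref{prop:llt}, and it is at most $C(1+|W_r|)$ by
\eqref{eq:ballot}. Dominated convergence gives a limit $c_r$ that does not
depend on the sequence $(n,k)$. Thus
\[
\limsup|c(n,k)-c_r|\le Ce^{-\gamma r/s}\qquad\text{for every }r .
\]
So $(c_r)$ is a Cauchy sequence, and $c(n,k)$ converges to its limit. Let
$Z_\eps$ be the sum of these limits over $u$ and $d$ on $\Omega'$, and $0$
elsewhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:end}
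Let $t_0>0$, and take any sequence with $n,k\to\infty$ and $t\to t_0$. Such
sequences exist: for each $k$, take $n=\lceil(t_0k^{3/2}e^{\gamma k})^{1/s}\rceil$.
For $\eps<\min(t_0,1/t_0)$, Lemmas \ref{lem:reduce}, \ref{lem:poisson} and
\ref{lem:mean} give
\[
\limsup\big|\pr{H_n\le k}-\ex{e^{-t_0Z_\eps}}\big|\le10\eps .
\]
The first term does not depend on $\eps$, and the second does not depend on the
sequence. So both converge, as $n\to\infty$ and as $\eps\to0$ respectively, to
one number $\varphi(t_0)$.

By \eqref{eq:tails}, $\varphi(t_0)\to1$ as $t_0\to0$, and $\varphi(t_0)\to0$ as
$t_0\to\infty$. The continuity theorem for Laplace transforms shows that
$\varphi(t_0)=\E\{e^{-t_0Z'}\}$ for a random variable with $0<Z'<\infty$ almost
surely. Put $Z=\alpha^{-3/2}Z'$.

It is enough to prove the theorem along sequences on which $k-m_n$ has a limit
$x\in[-\infty,\infty]$. If $x$ is finite, then $t\to\alpha^{-3/2}e^{-\gamma x}$,
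and we have just shown that $\pr{H_n\le k}\to\ex{\exp(-Ze^{-\gamma x})}$. If $x$
is infinite, both terms in the theorem tend to $0$ or both tend to $1$, by
Theorem \ref{thm:second} and because $0<Z<\infty$. \qed

\section{Applications}\label{sec:applications}

Let every node draw $r$ uniform candidates for its parent. Keeping the youngest
or the oldest candidate gives the \textsc{sarrt} with $X=\max(U_1,\dots,U_r)$ or
$X=\min(U_1,\dots,U_r)$. The heights of these trees are the maximal greedy
distances in a random recursive dag \cite{DJ11,DFF12}. Theorems
\ref{thm:second} and \ref{thm:limit} apply to both.

For the maximum, $\Lambda(\lambda)=-\log(1+\lambda/r)$. Then $\alpha=r+\theta$
and $\gamma=\log(\alpha/r)$. Tightness in this case is contained in
\cite{PS22}, and Theorem \ref{thm:limit} adds the limit law. For $r=2$, the
centering agrees with the one found by Reed \cite{Ree03} for binary search
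trees.

For the minimum with $r\ge2$, the tree is not a weighted recursive tree, and
only the first-order term was available. Here $\theta$ solves
\[
\sum_{i=1}^r\frac{1+\theta}{i+\theta}=\sum_{i=1}^r\log\Big(1+\frac\theta i\Big),
\]
and $\gamma$ is the common value. For example, when every node takes the older
of two candidates,
\[
\ex{H_n}=\alpha\log n-\frac{3}{2\gamma}\log\log n+O(1),\qquad
\alpha\approx1.674,\quad\frac3{2\gamma}\approx0.860 .
\]
Table \ref{tab:values} lists further values.

\begin{table}[h]
\caption{Approximate coefficients of $m_n$. The values of $\alpha$ are from
\cite{DFF12}.}\label{tab:values}
\begin{tabular}{|c|cc|cc|}
\hline
&\multicolumn{2}{c|}{youngest of $r$}&\multicolumn{2}{c|}{oldest of $r$}\\
$r$&$\alpha$&$3/(2\gamma)$&$\alpha$&$3/(2\gamma)$\\
\hline
1&$e$&1.5&$e$&1.5\\
2&4.311&1.95&1.674&0.86\\
3&5.764&2.30&1.30&0.64\\
4&7.145&2.59&1.106&0.52\\
\hline
\end{tabular}
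\end{table}

Theorem \ref{thm:limit} also covers singular laws such as the Cantor
distribution, and discrete laws such as the uniform law on $\{1/2,2/3,3/4\}$.
For a phase transition, let $X=2/3$ with probability $p\in(0,1)$ and $X=1/3$
otherwise. If $p<2/3$, the height has the correction of Theorem
\ref{thm:second}. If $p>2/3$, then $H_n-\log n/\log(3/2)$ is tight.

\section{Concluding remarks}

The height is now known up to a tight error unless $p_*=x_*$ or
$\mu_+=\log(1/q)$. In these two boundary cases we have proved only Theorem
\ref{thm:first}. The first resembles the critical branching random walks of
Bramson \cite{Bra78}, which suggests a correction that depends on the behavior
of $\nu$ near $x_*$.

The non-lattice assumption enters only through Proposition \ref{prop:llt}, and
we have not determined the fluctuations in the lattice case. Our construction of
$Z$ is not explicit. By analogy with \cite{Aid13}, one expects $Z$ to be a
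multiple of the limit of a derivative martingale. We have not considered the
minimum depth, which is also studied in \cite{DFF12}.

\appendix

\section{Properties of $\Lambda$}\label{app:lambda}

The function $\Lambda$ is negative, strictly decreasing, convex and smooth on
$(0,\infty)$. For any $x_0>0$ with $\pr{X\ge x_0}>0$, it is at least
$\lambda\log x_0+\log\pr{X\ge x_0}$. Hence $0<\alpha<\infty$.

In \cite{DFF12}, $\alpha_{\max}$ is the infimum of the $c>1/\mu$ with
$\Psi(c)>1$, where $\mu=\ex{-\log X}$ and, in this range,
$\Psi(c)=\sup_{\lambda>0}(-\lambda-c\Lambda(\lambda))$. The inequality
$\Psi(c)>1$ says that $c>(1+\lambda)/(-\Lambda(\lambda))$ for some $\lambda$,
and this ratio exceeds $1/\mu$ by Jensen's inequality. So
$\alpha_{\max}=\alpha$.

\begin{proposition}\label{prop:lambda}
Let $a(\lambda)=-\Lambda'(\lambda)$ and
$h(\lambda)=\lambda\Lambda'(\lambda)-\Lambda(\lambda)$.
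\begin{enumerate}[\textup{(}i\textup{)}]
\item $\inf_{\lambda>0}\max(a(\lambda),h(\lambda))\le1/\alpha$.
\item If $X$ is regular, the infimum defining $\alpha$ is attained at a unique
$\theta>0$. Under $\nu_\theta$, the variable $-s\log x-\gamma$ has mean $0$ and
finite positive variance.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $a$ is positive and non-increasing. The function $h$ is the
relative entropy of $\nu_\lambda$ with respect to $\nu$, so it is non-negative,
and it is non-decreasing because $h'=\lambda\Lambda''$. Put
\[
M(\lambda)=\frac{-\Lambda(\lambda)}{1+\lambda}=\frac{h+\lambda a}{1+\lambda}
\le\frac1\alpha,\qquad\text{so that}\qquad M'=\frac{a-h}{(1+\lambda)^2}.
\]

(i) If $a=h$ at some point, both equal $M$ there. If $a>h$ everywhere, then
$a-M=(a-h)/(1+\lambda)\to0$ as $\lambda\to\infty$. If $a<h$ everywhere, then
$h-M=\lambda(h-a)/(1+\lambda)\to0$ as $\lambda\to0$.

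(ii) As $\lambda\to0$, we have $a\to\mu_+$, and $\lambda a\to0$ by dominated
convergence, so $h\to\log(1/q)$. As $\lambda\to\infty$, the measure
$\nu_\lambda$ concentrates at $x_*$ and $a\to\log(1/x_*)$. If $p_*>0$, dominated
convergence gives $h\to\log(1/p_*)$. If $p_*=0$, then $\nu_\lambda$ concentrates
on sets of arbitrarily small $\nu$-measure, so $h\to\infty$. Thus
\eqref{eq:regular} makes $a-h$ positive near $0$ and negative near $\infty$.

Condition \eqref{eq:regular} also prevents $X$ from being constant given $X>0$,
since then $p_*=q$ and $\mu_+=\log(1/x_*)$. Hence $\Lambda''>0$, and $a-h$ has a
unique zero $\theta$, which is the unique maximizer of $M$. The mean in question
is $sa(\theta)-\gamma=a(\theta)-h(\theta)=0$, and the variance is
$s^2\Lambda''(\theta)$.
\end{proof}

\section{Estimates for random walks}\label{app:walk}

Let $(W_i)$ be a centered random walk under $\Q$, with $W_0=0$ and finite
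positive variance. The next two bounds are special cases of Lemmas 2.4 and 2.5
of A\"id\'ekon and Shi \cite{AS14}, and they do not require a non-lattice walk.
For all $a,\beta,y\ge0$ and $j\ge1$,
\begin{equation}\label{eq:ballot}
\Q\Big\{\min_{i\le j}(a+W_i)\ge0,\ \min_{2j/3<i\le j}(a+W_i)\ge\beta,\
a+W_j-\beta\in[y,y+1]\Big\}\le\frac{C(1+a)(1+y)}{j^{3/2}} .
\end{equation}
There is a constant $z_0$ such that, for large $k$ and $\beta=\frac32\log k$,
\begin{equation}\label{eq:ballotlow}
\Q\Big\{\min_{i\le k}W_i\ge0,\ \min_{k/2<i\le k}W_i\ge\beta,\
W_k\le\beta+z_0\Big\}\ge\frac{c}{k^{3/2}} .
\end{equation}

\begin{proposition}\label{prop:llt}
Suppose that the walk is non-lattice. Let $a\ge0$, and let $f\ge0$ be continuous
with compact support on $[0,\infty)$. Let $j\to\infty$, $i_*/j\to1/2$ and
$\beta\to\infty$ with $\beta=O(\log j)$. Then
\[
j^{3/2}\,\exq{f(a+W_j-\beta);\ \min_{i\le j}(a+W_i)\ge0,\
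\min_{i_*<i\le j}(a+W_i)\ge\beta}
\]
converges to a finite limit that depends only on $a$, $f$ and the step
distribution.
\end{proposition}

\begin{proof}
For $a=0$, this is contained in Lemma 2.3 of A\"id\'ekon \cite{Aid13}, which
gives the convergence uniformly for $0\le\beta\le r_j$ whenever
$r_j=o(\sqrt j)$.

For general $a$, decompose according to the first time $i$ at which the walk
attains its minimum over $[0,j]$. Once $\beta>a$, we must have $i\le i_*$. The
first $i$ steps satisfy $W_l>W_i\ge-a$ for all $l<i$. By \eqref{eq:ballot} with
level $0$, this has probability at most $C(i+1)^{-3/2}$. Given these steps, the
rest of the walk contributes an expectation of the same form, with starting
position $0$, length $j-i$ and level $\beta-a-W_i$. For fixed $i$, this
expectation times $j^{3/2}$ converges, by the case $a=0$. By \eqref{eq:ballot},
the expectation is $O(j^{-3/2})$ uniformly for $i\le j/4$, and
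$O(j^{-3/2}\log j)$ for $j/4<i\le i_*$. The second range contributes
$O(j^{-2}\log j)$ in total, and dominated convergence applies to the first.
\end{proof}

\end{document}
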